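\documentclass[journal,onecolumn,letterpaper,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\esssup}{esssup}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A Short Proof of Worst-Case Misidentification Control\\ for the min-CuSum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential change diagnosis with the min-CuSum is considered. This algorithm runs one CuSum statistic for each candidate post-change distribution and selects the candidate whose statistic first reaches a threshold. Warner and Fellouris bounded its conditional probability of misidentification, given no false alarm, under a tail condition on the statistics at the change point. A short proof of their theorem is given. All three of its cases are read off from one optional stopping inequality, with the same or smaller leading constants and under weaker moment assumptions. By a separate induction, the tail condition is shown to hold in every model, up to a factor that tends to one as the threshold grows. The bounds are therefore valid uniformly in the change point. This was known for the single-fault multichannel problem and had been left open for the two-sided problem.
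\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a monitored system can fail in several ways, an alarm should come soon after the failure and should also say which failure took place. With a single possible failure, Page's CuSum algorithm~\cite{page} is optimal in the sense of Lorden~\cite{lorden71,moustakides}. With several, the task is called \textit{sequential change diagnosis}. It was formulated by Nikiforov~\cite{nikiforov95}, and procedures designed for it were later proposed in~\cite{lai,nikiforov00,oskiper,wf-matrix}, among others.

The simplest approach is to run one CuSum statistic per alternative and to report the first that reaches a threshold $b$. This is the min-CuSum. Its false alarm rate and detection delay are well understood~\cite{lorden71,tnb}. Its identification error is more delicate, because an incorrect statistic may have a head start when the change occurs.

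Warner and Fellouris~\cite[Theorem~1]{wf} bounded the conditional probability of selecting a given incorrect alternative by a quantity of order $e^{-b}$, $be^{-rb}$ with $0<r\le1$, or $1/b$, according to the post-change behavior of the incorrect statistic. Their proof, the only one we are aware of, follows the method of~\cite[Theorem~2]{nikiforov00} and passes through a ratio of conditional expected run lengths. It needs a lemma ensuring that this ratio is defined, and two lower bounds on the run length from an arbitrary initial value. These in turn rest on a decomposition into sequential probability ratio tests and on overshoot and undershoot estimates. Their theorem also assumes that the head start has an exponential tail, conditionally on no false alarm. They verified this assumption for independent channels with a single fault, using a result of Pollak and Siegmund~\cite{ps}, and left its general validity open.

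Our main contribution is a proof of this theorem that needs no lower bound on a run length. We apply to the incorrect statistic an increasing function $V$ whose expected value grows by at most a constant $c$ per observation. Optional stopping at the alarm then gives
\[
V(b)\times(\text{probability of error})\;\le\;(\text{mean of $V$ at the change})+c\times(\text{mean delay}).
\]
The choices $V(y)=e^{ry}$ and $V(y)=y^2$ yield the whole theorem. Our second contribution, on which the first does not depend, is to remove the tail assumption.

The tools are classical. The inequality above is an instance of the drift method for Markov chains~\cite[Chapter~14]{mt}. The exponential choice of $V$ is the CuSum counterpart of the Shiryaev--Roberts martingale~\cite{pollak}. Baron and Malov~\cite[Section~4]{bm} use it to bound the maximum, over a fixed horizon, of a CuSum statistic started at zero. The quadratic choice goes back to Kingman's work on queues~\cite{kingman62}. To remove the tail assumption we adapt Kingman's inductive proof of the exponential bound on waiting times~\cite{kingman70}, adding a step that accounts for the conditioning.

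Section~\ref{sec:state} sets up the problem and Section~\ref{sec:cusum} describes the algorithm. Section~\ref{sec:results} contains the two theorems and their applications, and Section~\ref{sec:conclusion} concludes. The theorems are proved in Appendixes~\ref{app:main} and~\ref{app:tail}.

Throughout, $\bN=\{1,2,\ldots\}$, $\bN_0=\bN\cup\{0\}$, $x^+=\max\{x,0\}$, $x\wedge y=\min\{x,y\}$, and $e^{-\infty}=0$. The symbol $\sim$ means that the ratio of the two sides tends to one.

\section{Problem Statement}\label{sec:state}

We keep the model and notation of~\cite{wf}. The observations $X_1,X_2,\ldots$ are independent and generate the filtration $\{\cF_n\}$. With respect to a $\sigma$-finite measure $\lambda$, the density of $X_n$ is $f$ for $n\le\nu$ and $g_j$ for $n>\nu$. The densities $f$ and $g_i$, $i\in\cI$, are known, with $\cI$ a finite set, while the change point $\nu\in\bN_0$ and the index $j\in\cI$ are not. The only standing assumption is that
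\[
I_i\equiv\int g_i\log(g_i/f)\,d\lambda\in(0,\infty),\qquad
I_{ij}\equiv\int g_i\log(g_i/g_j)\,d\lambda\in(0,\infty)
\]
for all distinct $i,j\in\cI$. We write $\Pro_{\nu,j}$ for the law of the observations, $\Pro_j$ for $\Pro_{0,j}$, and $\Pro_\infty$ for the law with no change. Expectations carry the same subscripts. Note that $\Pro_{\nu,j}$ and $\Pro_\infty$ agree on $\cF_\nu$.

A diagnosis procedure consists of a stopping time $T$ and an $\cF_T$-measurable decision $D\in\cI$. Whenever we condition on $\{T>\nu\}$, only those $\nu$ with $\Pro_\infty(T>\nu)>0$ are considered. For $\alpha,\beta\in(0,1)$, the class $\cC(\alpha)$ contains the procedures with $\Exp_\infty[T]\ge1/\alpha$, and $\cC(\alpha,\beta)$ contains those that also satisfy
\[
\max_{j\in\cI}\,\sup_{\nu}\,\Pro_{\nu,j}(D\ne j\mid T>\nu)\le\beta .
\]
Delay is measured by Lorden's criterion,
\[
\cJ_j[T]\equiv\sup_{\nu}\,\esssup\,\Exp_{\nu,j}[(T-\nu)^+\mid\cF_\nu].
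\]

\section{The min-CuSum Algorithm}\label{sec:cusum}

For $i\in\cI$, let $\ell_i(n)\equiv\log\big(g_i(X_n)/f(X_n)\big)$ and define the CuSum statistic by
\begin{equation}\label{recursion}
Y_i(0)=0,\qquad Y_i(n)=\big(Y_i(n-1)+\ell_i(n)\big)^+,\quad n\in\bN .
\end{equation}
The min-CuSum with threshold $b>0$ is the procedure
\[
\sigma(b)\equiv\inf\Big\{n\in\bN:\max_{i\in\cI}Y_i(n)\ge b\Big\},\qquad
\widehat\sigma(b)\in\argmax_{i\in\cI}Y_i(\sigma(b)),
\]
with any rule for breaking ties.

\subsection{Detection Delay}

Let $m_j(b)$ be the expected time, under $\Pro_j$, at which the random walk $\sum_{u\le n}\ell_j(u)$ first reaches $[b,\infty)$. By~\eqref{recursion}, $Y_j(n)\ge\sum_{u=\nu+1}^n\ell_j(u)$ for $n>\nu$, so
\begin{equation}\label{delay}
\Exp_{\nu,j}[(\sigma(b)-\nu)^+\mid\cF_\nu]\le m_j(b).
\end{equation}
We will use the elementary renewal estimate
\begin{equation}\label{renewal}
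m_j(b)<\infty,\qquad\limsup_{b\to\infty}\,m_j(b)/b\le1/I_j .
\end{equation}
To check it, take $t>0$ so large that $\mu_t\equiv\Exp_j[\ell_j(1)\wedge t]>0$. The walk with increments $\ell_j(u)\wedge t$ reaches $[b,\infty)$ no sooner than the original walk, and does not exceed $b+t$ up to that time. Wald's identity at the minimum of that time and $n$, with $n\to\infty$, gives $m_j(b)\le(b+t)/\mu_t$. Since $\mu_t\to I_j$ as $t\to\infty$, \eqref{renewal} follows.

\subsection{The Incorrect Statistics}

Suppose that $g_j$ is the true post-change density and $i\ne j$. After the change, $Y_i$ is a random walk reflected at zero. Its increments have mean $\Exp_j[\ell_i(1)]=I_j-I_{ji}$, and we denote their cumulant generating function and second moment by
\[
\psi_{ij}(\theta)\equiv\log\Exp_j\big[e^{\theta\ell_i(1)}\big],\qquad v_{ij}\equiv\Exp_j\big[\ell_i(1)^2\big].
\]
Here $v_{ij}>0$, since $I_i>0$ and $g_i$, $g_j$ define equivalent measures. The quantity to be bounded is
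\[
p_{ij}(\nu,b)\equiv\Pro_{\nu,j}\big(\widehat\sigma(b)=i\mid\sigma(b)>\nu\big).
\]

\section{Main Results}\label{sec:results}

We begin with the theorem of Warner and Fellouris, in a slightly more general and explicit form.

\begin{theorem}\label{thm:main}
Let $i,j\in\cI$ be distinct, and let $b>0$, $\nu\in\bN_0$, and $\kappa\ge1$ satisfy
\begin{equation}\label{tail}
\Pro_\infty\big(Y_i(\nu)\ge x\mid\sigma(b)>\nu\big)\le\kappa\,e^{-x}\qquad\text{for all }x\ge0 .
\end{equation}
\begin{itemize}
\item[(i)] Suppose that $\psi_{ij}(r)\le0$ for some $r>0$.
\begin{itemize}
\item[(a)] If $r>1$, then
\begin{equation}\label{bound-a}
p_{ij}(\nu,b)\le\frac{\kappa r}{r-1}\,e^{-b}+\big(1+m_j(b)\big)e^{-rb}.
\end{equation}
\item[(b)] If $r\le1$, then
\begin{equation}\label{bound-b}
p_{ij}(\nu,b)\le\big(1+\kappa rb+m_j(b)\big)e^{-rb}.
\end{equation}
\end{itemize}
\item[(ii)] If $I_j\le I_{ji}$ and $v_{ij}<\infty$, then
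\begin{equation}\label{bound-c}
p_{ij}(\nu,b)\le\big(2\kappa+v_{ij}\,m_j(b)\big)\,b^{-2}.
\end{equation}
\end{itemize}
In particular, if $\kappa=1$, or if $\kappa$ is a function of $b$ that tends to $1$ as $b\to\infty$, then in these three cases $p_{ij}(\nu,b)$ is at most
\begin{equation}\label{asymptotic}
\frac{r}{r-1}\,e^{-b}\,(1+\phi(b)),\qquad
\Big(r+\frac1{I_j}\Big)\,b\,e^{-rb}\,(1+\phi(b)),\qquad
\frac{v_{ij}}{I_j}\,b^{-1}\,(1+\phi(b)),
\end{equation}
respectively, where $\phi$ is independent of $\nu$ and $\phi(b)\to0$ as $b\to\infty$.
\end{theorem}

\begin{IEEEproof}
Appendix~\ref{app:main}.
\end{IEEEproof}

Taking $\kappa=1$ gives \cite[Theorem~1]{wf} in full. In part~(i) of that theorem $r$ is a positive root of $\psi_{ij}$, and the conclusions are the first two bounds in~\eqref{asymptotic}. In part~(ii), $I_j=I_{ji}$ and $\psi_{ij}$ is finite around zero, which implies $v_{ij}<\infty$. The conclusion there is the third bound with an unspecified constant, and the constant produced by the proof in~\cite{wf} is larger than $v_{ij}/I_j$. The second-moment assumption $\Exp_j[(\ell_j(1)^+)^2]<\infty$ used in~\cite{wf} is not needed here. When it holds, Lorden's inequality~\cite{lorden70} makes \eqref{bound-a}--\eqref{bound-c} fully explicit, as it gives $m_j(b)\le b/I_j+\Exp_j[(\ell_j(1)^+)^2]/I_j^2$.

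Condition~\eqref{tail} with $\kappa=1$ can fail. For Bernoulli observations, let $f$, $g_1$, $g_2$ have success probabilities $1/2$, $3/5$, $1/5$, and let $b=\log(3/2)$. Then $\sigma(b)>1$ exactly when $X_1=1$, in which case $Y_1(1)=\log(6/5)$. So the condition is violated at $\nu=1$ and $x=\log(6/5)$. However, it is never far from true when $b$ is large. To state this, set
\[
a\equiv\min_{i\in\cI}\Big(-2\log\int\sqrt{fg_i}\,d\lambda\Big),\qquad
\delta(b)\equiv\frac{|\cI|}{a}\,e^{1-b}.
\]
We have $0<a<\infty$, because each $g_i$ is distinct from $f$ and absolutely continuous with respect to it.

\begin{theorem}\label{thm:tail}
If $b>0$ satisfies $\delta(b)\max\{b,2\}\le1$, then for every $\nu\in\bN_0$ and $i\in\cI$ we have $\Pro_\infty(\sigma(b)>\nu)>0$ and
\begin{equation}\label{tail2}
\Pro_\infty\big(Y_i(\nu)\ge x\mid\sigma(b)>\nu\big)\le e^{-(1-\delta(b))x}\qquad\text{for all }x\ge0 .
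\end{equation}
Consequently, condition~\eqref{tail} always holds with $\kappa=\kappa(b)=1+O(be^{-b})$, and the bounds~\eqref{asymptotic} are valid for all $b$ and $\nu$ without assuming it.
\end{theorem}

\begin{IEEEproof}
Appendix~\ref{app:tail}.
\end{IEEEproof}

\subsection{The Single-Fault Multichannel Setup}

Suppose that each observation consists of $d\ge2$ independent coordinates, and that the change replaces the density $p_j$ of exactly one coordinate $j$ by $q_j$. Thus $\cI=\{1,\ldots,d\}$, $f=\prod_kp_k$, and $g_j=q_j\prod_{k\ne j}p_k$. We recover the main application in~\cite{wf}, without its second-moment assumption and without appeal to~\cite{ps}.

The optimality statement uses two classical facts about detection alone. First, $\Exp_\infty[\sigma(b)]\ge e^b/|\cI|$ \cite[Section~9.2]{tnb}, so the min-CuSum with threshold $b_\alpha\equiv|\log\alpha|+\log|\cI|$ is in $\cC(\alpha)$. Second, $\inf_{\cC(\alpha)}\cJ_j\sim|\log\alpha|/I_j$ as $\alpha\to0$ \cite{lorden71}.

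\begin{corollary}\label{cor:multi}
In the single-fault multichannel setup, let $C\equiv(d-1)\big(1+\max_j1/I_j\big)$.
\begin{itemize}
\item[(i)] There is a function $\phi$ vanishing at infinity such that, for all $b>0$,
\begin{equation}\label{multi}
\max_{j\in\cI}\,\sup_\nu\,\Pro_{\nu,j}\big(\widehat\sigma(b)\ne j\mid\sigma(b)>\nu\big)\le C\,b\,e^{-b}(1+\phi(b)).
\end{equation}
\item[(ii)] If $\beta=\beta(\alpha)$ is at least the right-hand side of~\eqref{multi} at $b=b_\alpha$, then $(\sigma(b_\alpha),\widehat\sigma(b_\alpha))\in\cC(\alpha,\beta)$, and $\cJ_j[\sigma(b_\alpha)]\sim\inf_{\cC(\alpha,\beta)}\cJ_j$ as $\alpha\to0$ for every $j\in\cI$.
\end{itemize}
\end{corollary}

\begin{IEEEproof}
(i) For $i\ne j$, coordinate $i$ has density $p_i$ under $\Pro_j$, so $\Exp_j[e^{\ell_i(1)}]\le\int q_i=1$. Apply Theorems~\ref{thm:main} and~\ref{thm:tail} with $r=1$, and sum over $i\ne j$.

(ii) Membership in $\cC(\alpha,\beta)$ follows from (i) and the choice of $b_\alpha$. Hence, by~\eqref{delay},
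\[
\inf_{\cC(\alpha)}\cJ_j\le\inf_{\cC(\alpha,\beta)}\cJ_j\le\cJ_j[\sigma(b_\alpha)]\le m_j(b_\alpha).
\]
The first term is $(1+o(1))|\log\alpha|/I_j$, and by~\eqref{renewal} the last is at most of this form.
\end{IEEEproof}

\subsection{The Two-Sided Setup}

Let $h_\gamma(x)=h(x)e^{\gamma x-A(\gamma)}$ be a non-degenerate one-parameter exponential family, so that $A$ is strictly convex. Take $\gamma_1<\gamma_0<\gamma_2$ in the interior of its natural parameter space, and set $f=h_{\gamma_0}$, $g_1=h_{\gamma_1}$, $g_2=h_{\gamma_2}$. In~\cite{wf} this setup is treated only for change points at which~\eqref{tail} holds with $\kappa=1$. The next result has no such restriction.

\begin{corollary}\label{cor:two}
In the two-sided setup, there are a constant $C^*$ and a function $\phi$ vanishing at infinity such that, for all $b>0$,
\begin{equation}\label{two}
\max_{j=1,2}\,\sup_\nu\,\Pro_{\nu,j}\big(\widehat\sigma(b)\ne j\mid\sigma(b)>\nu\big)\le C^*e^{-b}(1+\phi(b)).
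\end{equation}
Corollary~\ref{cor:multi}(ii) holds with~\eqref{two} in place of~\eqref{multi}. If $h_\gamma$ is the $N(\gamma,1)$ density and $\gamma_0=0$, one can take $C^*=1+\frac12\max\{|\gamma_1/\gamma_2|,|\gamma_2/\gamma_1|\}$.
\end{corollary}

\begin{IEEEproof}
For $\{i,j\}=\{1,2\}$,
\[
\psi_{ij}(\theta)=A\big(\gamma_j+\theta(\gamma_i-\gamma_0)\big)-A(\gamma_j)-\theta\big(A(\gamma_i)-A(\gamma_0)\big).
\]
The points $\gamma_0$ and $\gamma_1+\gamma_2-\gamma_0$ lie in $(\gamma_1,\gamma_2)$ and have sum $\gamma_1+\gamma_2$. Strict convexity therefore gives $\psi_{ij}(1)<0$, and by continuity $\psi_{ij}(r)\le0$ for some $r>1$. Theorems~\ref{thm:main} and~\ref{thm:tail} now give~\eqref{two}, and optimality follows as before. In the Gaussian case $\psi_{ij}$ vanishes at $r=1+2|\gamma_j/\gamma_i|$, for which $r/(r-1)=1+\frac12|\gamma_i/\gamma_j|$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

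The misidentification bounds of Warner and Fellouris follow from one supermartingale, stopped at the alarm. One of its two error terms accounts for the head start of the incorrect statistic, and the other for the time that statistic has to grow before the correct one reaches the threshold. The assumption on the head start can be dropped at no cost in the leading constants. As in~\cite{wf}, we have not treated the case $I_j>I_{ji}$, in which an incorrect statistic has positive drift, and we do not claim that the bounds are sharp.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We write $\sigma$ and $\widehat\sigma$ for $\sigma(b)$ and $\widehat\sigma(b)$.

\begin{lemma}\label{lem:drift}
Assume~\eqref{tail}. Let $V:[0,\infty)\to[0,\infty)$ be increasing and continuously differentiable, and let $c\in[0,\infty)$ be such that
\begin{equation}\label{drift}
\Exp_j\big[V\big((y+\ell_i(1))^+\big)\big]\le V(y)+c\qquad\text{for all }y\ge0 .
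\end{equation}
Then
\begin{equation}\label{master}
V(b)\,p_{ij}(\nu,b)\le V(0)+\kappa\int_0^bV'(x)\,e^{-x}\,dx+c\,m_j(b).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\Pro\equiv\Pro_{\nu,j}(\,\cdot\mid\sigma>\nu)$, with expectation $\Exp$. As $\{\sigma>\nu\}\in\cF_\nu$, under $\Pro$ the observations after time $\nu$ are still iid with density $g_j$ and independent of $\cF_\nu$. Moreover, $Y_i(\nu)<b$. By~\eqref{recursion} and~\eqref{drift}, the process $V(Y_i(n))-c(n-\nu)$, $n\ge\nu$, is thus a $\Pro$-supermartingale. Since $Y_i(\sigma)\ge b$ on $\{\widehat\sigma=i\}$, optional stopping at $\sigma\wedge N$, for $N>\nu$, gives
\[
V(b)\,\Pro(\widehat\sigma=i,\ \sigma\le N)\le\Exp\big[V(Y_i(\sigma\wedge N))\big]\le\Exp\big[V(Y_i(\nu))\big]+c\,\Exp[\sigma-\nu].
\]
By~\eqref{delay}, $\Exp[\sigma-\nu]\le m_j(b)<\infty$, so the left-hand side tends to $V(b)\,p_{ij}(\nu,b)$ as $N\to\infty$. Finally,
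\[
\Exp\big[V(Y_i(\nu))\big]=V(0)+\int_0^bV'(x)\,\Pro(Y_i(\nu)\ge x)\,dx,
\]
and the probability in the integrand is the one in~\eqref{tail}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
(i) Take $V(y)=e^{ry}$. Since $e^{rz^+}\le1+e^{rz}$ and $\Exp_j[e^{r\ell_i(1)}]\le1$, \eqref{drift} holds with $c=1$. Then~\eqref{master} reads
\[
e^{rb}\,p_{ij}(\nu,b)\le1+\kappa r\int_0^be^{(r-1)x}\,dx+m_j(b).
\]
The integral is at most $e^{(r-1)b}/(r-1)$ if $r>1$, and at most $b$ if $r\le1$. This proves~\eqref{bound-a} and~\eqref{bound-b}.

(ii) Take $V(y)=y^2$. Since $(z^+)^2\le z^2$ and $\Exp_j[\ell_i(1)]\le0$, \eqref{drift} holds with $c=v_{ij}$. As $\int_0^\infty2xe^{-x}dx=2$, \eqref{master} gives~\eqref{bound-c}.

The right-hand sides of \eqref{bound-a}--\eqref{bound-c} do not involve $\nu$, and substituting~\eqref{renewal} into them gives~\eqref{asymptotic}.
\end{IEEEproof}

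\section{Proof of Theorem~\ref{thm:tail}}\label{app:tail}

Write $\sigma$ and $\delta$ for $\sigma(b)$ and $\delta(b)$, and set $\theta\equiv1-\delta$ and $\rho\equiv e^{-a\delta}$. Since $\delta\le1/2$ and $\Exp_\infty[e^{\ell_i(1)}]\le1$, H\"older's inequality gives, for every $i\in\cI$,
\begin{equation}\label{holder}
\Exp_\infty\big[e^{\theta\ell_i(1)}\big]\le\Exp_\infty\big[e^{\ell_i(1)/2}\big]^{2\delta}\;\Exp_\infty\big[e^{\ell_i(1)}\big]^{1-2\delta}\le\rho .
\end{equation}
Since $\delta b\le1$, we also have
\begin{equation}\label{choice}
|\cI|\,e^{-\theta b}\le|\cI|\,e^{1-b}=a\delta\le1/\rho-1 .
\end{equation}

Let $s_n\equiv\Pro_\infty(\sigma>n)$. We show by induction on $n$ that $s_n>0$ and
\begin{equation}\label{induction}
\Pro_\infty\big(Y_i(n)\ge x,\ \sigma>n\big)\le s_n\,e^{-\theta x}\qquad\text{for all }i\in\cI,\ x\in\bR .
\end{equation}
The claim is clear for $n=0$, and for any $n$ the inequality is trivial when $x\le0$. Assume the claim for $n$ and let $x>0$. Then $Y_i(n+1)\ge x$ exactly when $Y_i(n)\ge x-\ell_i(n+1)$. As $\ell_i(n+1)$ is independent of $\cF_n$, we may condition on it and use~\eqref{induction} and~\eqref{holder} to get
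\begin{equation}\label{step}
\Pro_\infty\big(Y_i(n+1)\ge x,\ \sigma>n\big)\le s_n\,\Exp_\infty\big[e^{-\theta(x-\ell_i(n+1))}\big]\le\rho\,s_n\,e^{-\theta x}.
\end{equation}
Setting $x=b$, summing over $i$, and using~\eqref{choice}, we obtain
\[
s_n-s_{n+1}=\Pro_\infty(\sigma=n+1)\le|\cI|\,\rho\,s_n\,e^{-\theta b}\le(1-\rho)\,s_n .
\]
Hence $s_{n+1}\ge\rho s_n>0$. Inserting this in~\eqref{step}, and noting that $\{\sigma>n+1\}\subseteq\{\sigma>n\}$, gives~\eqref{induction} for $n+1$. This proves~\eqref{tail2}.

For the last assertion, recall that $Y_i(\nu)<b$ on $\{\sigma>\nu\}$, so only $x<b$ matters in~\eqref{tail}. If $\delta\max\{b,2\}\le1$, which is the case for all large $b$, then by~\eqref{tail2} we may take $\kappa(b)=e^{b\delta(b)}=1+O(be^{-b})$. For the remaining $b$ we may take $\kappa(b)=e^b$. \hfill$\blacksquare$

\end{document}
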